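\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\h}{\mathfrak{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\ps}{\mbox{$(\p(\M)/{\sim})$}}
\newcommand{\ms}{\mbox{$(\M_+/{\approx})$}}

\begin{document}

\title[Completeness of the dimension lattice]{On the completeness of the dimension lattice of a von Neumann algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

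\begin{abstract}
We give a short proof of Sherman's theorem that the Murray-von Neumann classes of projections in a von Neumann algebra form a complete lattice. To find the infimum of a family, we remove equivalent pieces from all of its members until this is no longer possible, and add up the pieces. Dimension functions, type decomposition and cardinal arithmetic are not needed. The same argument applies to the Kadison-Pedersen classes of positive operators.
\end{abstract}

\maketitle

\section{Introduction} \label{S:intro}

Let $\M$ be a nonzero von Neumann algebra. Size in $\M$ is recorded by two partially ordered sets: $\ps$, the projections modulo Murray-von Neumann equivalence, and $\ms$, the positive cone modulo Kadison-Pedersen equivalence. Our purpose is to give an elementary proof of the following result of Sherman (\cite[Theorem 6.1]{S}; we use the numbering of the arXiv version).

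\begin{theorem} \label{T:main} ${}$
\begin{enumerate}
\item $\ps$ is a complete lattice.
\item In $\ms$, every nonempty subset has an infimum, and every subset with an upper bound has a supremum.
\item $\ms$ has a largest element, and so is a complete lattice, if and only if $\M$ is properly infinite.
\end{enumerate}
\end{theorem}

The arXiv version of \cite{S} calls $\ms$ a complete lattice for every $\M$. This must be read as in (2) and (3), since $\M = \mathbb{C}$ gives the half-line $[0,\infty)$. No hypothesis is placed on the type or the cardinality of $\M$.

\smallskip

\textsc{Earlier proofs.} Sherman first puts coordinates on both sets. For projections these come from the center-valued trace, Griffin's decomposition into homogeneous summands (\cite{G1953,G1955}), and Tomiyama's cardinal-valued dimension function (\cite{To}). For positive operators he extends the dimension function, after proving that a properly infinite positive operator is equivalent to a projection. Suprema and infima are then assembled one cardinal at a time.

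Statement (1) is also contained, in greater generality, in the memoir of Goodearl and Wehrung. By \cite[Theorem A]{GW}, the projection classes of an $AW^*$-algebra form a ``continuous dimension scale'', and Axiom (M2) for such a scale is the existence of nonempty infima. This is reached within an extensive axiomatic theory, whose tools include transfinite ``trim sequences''.

\smallskip

\textsc{Method.} Given classes $x_\alpha$, Zorn's lemma lets us write $x_\alpha = a + r_\alpha$, where the remainders $r_\alpha$ have no nonzero common lower bound. We show that $a$ is then automatically the infimum. The verification has two short cases, according to whether $a$ is finite or infinite, and it is the same for projections and for positive operators. Apart from the basic properties of the two orders, the only theorem quoted in the proof of (1) and (2) is that a sum of two finite projections is finite.

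The maximality argument has well-known ancestors. For two classes it is the usual proof of the comparison theorem (\cite{MvN}, and \cite{KP} for positive operators). For a family of sets it is H\"onig's proof that the cardinals are well-ordered (\cite{Ho}). There one of the remainders must be empty, which ends the proof. Here all of them may be nonzero, and the step we add is Proposition \ref{T:key}. Our calculations with absorption and cancellation are in the style of Tarski (\cite{Ta}) and of \cite{GW}.

Section \ref{S:back} sets up a common language for the two quotients. Sections \ref{S:exh} and \ref{S:inf} contain the proof, and Section \ref{S:rep} recovers Sherman's corollary on representations.

\section{Background} \label{S:back}

Infinite sums of operators are taken in the strong topology, and $w^\perp$ means $1-w$. Projections are \textit{equivalent}, $p \sim q$, if $p = v^*v$ and $q = vv^*$ for some $v \in \M$. Positive operators are \textit{equivalent}, $h \approx k$, if $h = \sum t_j^* t_j$ and $k = \sum t_j t_j^*$ for some family $\{t_j\} \subset \M$. In either setting brackets denote classes, and $[h] \leq [k]$ means that $h$ is equivalent to some $k' \leq k$. We use the following published facts.

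\begin{itemize}
\item $\sim$ and $\approx$ are equivalence relations, and $\leq$ is a well-defined partial order on each quotient (\cite[Section V.1]{T}, \cite{KP}).
\item The sum of two orthogonal finite projections is finite (\cite[Theorem V.1.37]{T}). Here $p$ is \textit{finite} if $p \sim p' \leq p$ implies $p' = p$.
\end{itemize}

It is convenient to be able to add any two classes of projections. Identify $\M$ with the corner of $\Nn = \M \,\overline{\otimes}\, \B(\ell^2)$ cut out by $1 \otimes e_{11}$. Then $\ps$ is the set of classes below $[1 \otimes e_{11}]$ in $(\p(\Nn)/{\sim})$, so it has nonempty infima as soon as $(\p(\Nn)/{\sim})$ does. Since $\ell^2 \simeq \ell^2 \oplus \ell^2$, the identity of $\Nn$ is a sum of two projections equivalent to it. We may therefore work under the following convention.

\begin{convention} \label{C}
The pair $(\C, S)$ stands for either of the following.
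\begin{itemize}
\item \textit{The projection case:} $\C = \p(\M)$ and $S = \ps$, where $1$ is a sum of two projections equivalent to $1$.
\item \textit{The positive case:} $\C = \M_+$ and $S = \ms$, where $\M$ is arbitrary.
\end{itemize}
\end{convention}

Put $[h]+[k] = [h+k]$, using orthogonal representatives in the projection case. The next three properties are direct consequences of the definitions. (For (S2), add the partial isometries in the projection case, and concatenate the families $\{t_j\}$ in the positive case.)

\begin{enumerate}
\item[(S1)] $S$ is a commutative monoid, $[h]=0$ only for $h=0$, and $x \leq y$ if and only if $y = x+d$ for some $d \in S$.
\item[(S2)] If $h_j, k_j \in \C$ satisfy $[h_j]=[k_j]$ for all $j$, and $\sum h_j$ and $\sum k_j$ exist in $\C$, then $[\sum h_j] = [\sum k_j]$. The same holds with $\leq$ in place of $=$.
\item[(S3)] A central projection $w$ acts on $S$ by $w[h] = [wh]$. The action preserves sums and order, and $x = wx + w^\perp x$.
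\end{enumerate}
In the positive case, scalars $\lambda > 0$ also act by $\lambda[h] = [\lambda h]$, preserving sums and order.

\begin{definition}
A class $a \in S$ is \textbf{infinite} if $a + d \leq a$ for some $d \neq 0$, and \textbf{finite} otherwise. A nonempty family in $S$ is \textbf{disjoint} if $0$ is its only common lower bound.
\end{definition}

Note that disjointness is a condition on the whole family, not on pairs. In the projection case, $[p]$ is finite exactly when $p$ is finite.

\begin{lemma} \label{T:finite}
If $a$ is finite and $x \leq 2a$, then $x$ is finite.
\end{lemma}

\begin{proof}
The class $2a$ is finite. In the projection case this was quoted above. In the positive case, $2a + d \leq 2a$ gives $a + \frac12 d \leq a$, so $d = 0$. Now write $2a = x+y$. If $x + d \leq x$, adding $y$ gives $2a + d \leq 2a$, so $d=0$.
\end{proof}

\section{Exhaustion and comparison} \label{S:exh}

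\begin{lemma} \label{T:exh}
For any nonempty family $\{x_\alpha\} \subset S$, there are $a \in S$ and a disjoint family $\{r_\alpha\} \subset S$ with $x_\alpha = a + r_\alpha$ for all $\alpha$.
\end{lemma}

\begin{proof}
Let $x_\alpha = [h_\alpha]$. By a \textit{slice} we mean a family $s = (s_\alpha)$ of nonzero, mutually equivalent elements of $\C$, with the same index set as $\{x_\alpha\}$. Zorn's lemma gives a set $G$ of slices which is maximal subject to
$$b_\alpha := \sum_{s \in G} s_\alpha \leq h_\alpha, \qquad \forall \alpha,$$
since this is a condition on the finite subsets of $G$. In the projection case the inequality forces the summands to be orthogonal. So in both cases $b_\alpha$ and $h_\alpha - b_\alpha$ lie in $\C$. By (S2) all the $b_\alpha$ have the same class $a$, and $x_\alpha = a + r_\alpha$ with $r_\alpha = [h_\alpha - b_\alpha]$.

If $\{r_\alpha\}$ were not disjoint, there would be a slice $s$ with $s_\alpha \leq h_\alpha - b_\alpha$ for all $\alpha$. We may take $s \notin G$. For projections this is automatic, because $s_\alpha \perp b_\alpha$. In the positive case replace $s$ by a suitable $s/n$: these slices cannot all belong to $G$, as $\sum 1/n = \infty$. Adjoining $s$ to $G$ contradicts maximality.
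\end{proof}

For two classes, this yields the familiar comparison theorem. We include the argument so as to cover both cases.

\begin{lemma} \label{T:comp}
Let $x, y \in S$.
\begin{enumerate}
\item If $\{x,y\}$ is disjoint, there is a central projection $w$ with $wx = 0$ and $w^\perp y = 0$.
\item There is always a central projection $w$ with $wx \leq wy$ and $w^\perp y \leq w^\perp x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x = [h]$ and $y = [k]$. Suppose that $t = k^{1/2} m h^{1/2} \neq 0$ for some $m \in \M$. After scaling $m$ we have $t^*t \leq h$ and $tt^* \leq k$. In the positive case, $[t^*t] = [tt^*]$ is then a nonzero common lower bound. In the projection case we get one from the supports of $t^*t$ and $tt^*$, which are equivalent by polar decomposition. Hence $k^{1/2} \M h^{1/2} = 0$. With $\M$ acting on $\h$, let $w^\perp$ be the projection onto the closed span of $\M h^{1/2} \h$. It is central, $wh = 0$, and $w^\perp k = 0$.

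(2) By Lemma \ref{T:exh}, write $x = a + r$ and $y = a + r'$ with $\{r,r'\}$ disjoint. Take $w$ with $wr = 0$ and $w^\perp r' = 0$. Then $wx = wa \leq wy$ and $w^\perp y = w^\perp a \leq w^\perp x$.
\end{proof}

\section{The common part is the infimum} \label{S:inf}

\begin{proposition} \label{T:key}
If $x_\alpha = a + r_\alpha$ for all $\alpha$, and $\{r_\alpha\}$ is disjoint, then $a = \inf x_\alpha$.
\end{proposition}

\begin{proof}
Certainly $a$ is a lower bound. Suppose that $e$ is a lower bound with $e \not\leq a$. We will find a nonzero $g$ below every $r_\alpha$, which is a contradiction.

Let $z$ be the sum of a maximal orthogonal family of nonzero central projections $w$ satisfying $we \leq wa$. By (S2), $ze \leq za$, so $z \neq 1$. Pass to the algebra $z^\perp \M$, multiplying all our classes by $z^\perp$. The hypotheses are preserved, and by maximality we now have, for central projections $w$,
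\begin{equation} \label{E:nowhere}
we \leq wa \quad \Rightarrow \quad w = 0.
\end{equation}
Lemma \ref{T:comp}(2) then gives $a \leq e$, say $e = a + f$.

\smallskip

\textit{Case 1: $a$ is infinite.} Choose $g \neq 0$ with $a + g \leq a$. Fix $\alpha$, and take a central projection $w$ with
\begin{equation} \label{E:w}
w r_\alpha \leq wg, \qquad w^\perp g \leq w^\perp r_\alpha.
\end{equation}
Then
$$we \leq w(a + r_\alpha) \leq w(a+g) \leq wa.$$
So $w = 0$ by \eqref{E:nowhere}, and $g \leq r_\alpha$.

\smallskip

\textit{Case 2: $a$ is finite.} The pair $\{f,a\}$ is not disjoint. Otherwise Lemma \ref{T:comp}(1) would give $w$ with $wf = 0$ and $w^\perp a = 0$. Then $we = wa$, so $w=0$ and $a = 0$. But this makes $e$ a nonzero lower bound for the $r_\alpha$.

Choose $g \neq 0$ with $g \leq f$ and $g \leq a$. Fix $\alpha$, take $w$ as in \eqref{E:w}, and write $wg = w r_\alpha + d$. Then
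$$w x_\alpha + d = w(a+g) \leq we \leq w x_\alpha.$$
Since $w x_\alpha \leq a + g \leq 2a$, the class $wx_\alpha$ is finite by Lemma \ref{T:finite}. So $d = 0$, that is, $wg = wr_\alpha$. Together with \eqref{E:w} this gives $g \leq r_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Lemma \ref{T:exh} and Proposition \ref{T:key}, every nonempty subset of $S$ has an infimum. In view of the reduction before Convention \ref{C}, this holds in $\ps$ and $\ms$ for every $\M$. A subset with an upper bound then has a supremum, namely the infimum of its upper bounds. This proves (2), and also (1), because $[1]$ is the largest element of $\ps$.

Part (3) uses two more textbook facts. If $\M$ is properly infinite, then $1$ is a sum of two projections equivalent to $1$ (\cite[Proposition V.1.36]{T}). So $2[1] = [1]$ in $\ms$, and $[h] \leq 2^n[1] = [1]$ whenever $\|h\| \leq 2^n$. If $\M$ is not properly infinite, it has a nonzero finite summand, and hence a normal tracial state (\cite[Theorem V.2.4]{T}). This state induces an order-preserving map of $\ms$ onto $[0,\infty)$, so there is no largest element.
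\end{proof}

\begin{remark}
Proposition \ref{T:key} also shows that addition in $S$ distributes over arbitrary nonempty infima. Indeed, with $a$ and $r_\alpha$ as in Lemma \ref{T:exh}, we have $y + x_\alpha = (y+a) + r_\alpha$, and therefore $\inf (y + x_\alpha) = y + \inf x_\alpha$.
\end{remark}

\section{Consequence for representations} \label{S:rep}

We close with the representation-theoretic form of the theorem (\cite[Corollary 7.1]{S}). Niemiec deduces a version for tuples of operators from Sherman's theorem in \cite{N}. Below, containment is understood up to unitary equivalence, and the zero representation is allowed.

\begin{corollary}
Any nonempty set $\{\pi_\alpha\}$ of normal representations of $\M$ has a greatest lower bound and a least upper bound with respect to containment. Each is unique up to unitary equivalence.
\end{corollary}

\begin{proof}
Put $\pi = \bigoplus \pi_\alpha$. The unitary equivalence classes of subrepresentations of $\pi$ are the elements of $(\p(\pi(\M)')/{\sim})$, which is a complete lattice. Every lower bound for the $\pi_\alpha$ is contained in $\pi$, so their infimum in this lattice is a greatest lower bound among all representations.

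Let $\sigma$ be their supremum in the lattice, and let $\rho$ contain every $\pi_\alpha$. The greatest lower bound of $\{\rho, \pi\}$ is contained in $\pi$ and contains every $\pi_\alpha$, so it contains $\sigma$. Hence $\rho$ contains $\sigma$. Uniqueness is the antisymmetry of the order on projection classes.
\end{proof}

\end{document}
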